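\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmP}{{\rm P}}
\newcommand{\rmE}{{\rm E}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[DGFF subject to a hard wall / optimal range and oscillations]
{Gaussian Free Field on the Tree Subject to a Hard Wall:\\ Optimal Range and Log-Periodic Oscillations}
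\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete Gaussian free field on the binary tree of depth $n$, conditioned to be non-negative at the leaves. Fels, Hartung and Louidor found the asymptotic law of this field on thin connected subsets of a subtree rooted in generation $\lfloor\log_2 n\rfloor$. We show that their description is valid on a sequence of arbitrary subsets if and only if these occupy a vanishing fraction of the subtree. The criterion is the same for each of their Wasserstein metrics and for total variation. We also answer their question whether the dependence of the asymptotics on the fractional part of $\log_2 n$ is genuine. It is: the mean height of a leaf contains a continuous, non-constant, periodic function of $\log_2 n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}
\subsection{Setup and recap}
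Let $\bbT$ be the infinite binary tree with root $0$. Write $|x|$ for the depth of $x\in\bbT$ and $[x]_k$ for its ancestor at depth $k$. Let $\bbL_n$ and $\bbT_n$ be the sets of vertices of depth exactly $n$ and at most $n$, and let $x_k$ stand for a vertex of $\bbL_k$. Given i.i.d.\ standard Gaussians $\xi(x)$, the discrete Gaussian free field (DGFF), or branching random walk, is $h(x):=\sum_{k=1}^{|x|}\xi([x]_k)$. With $m_0:=0$, set
\[
c_0:=\sqrt{2\log2},\qquad m_n:=c_0n-\tfrac{3}{2c_0}\log n,
\]
\[
l_n:=\lfloor\log_2n\rfloor,\qquad n':=n-l_n,\qquad [n]_2:=\log_2n-l_n,
\]
and
\[
\Omega_n(u):=\Big\{\min_{\bbL_n}h\ge-m_n+u\Big\},\qquad p_n(u):=\rmP(\Omega_n(u)),\qquad p_\infty:=\lim_{n\to\infty}p_n .
\]
The limit exists by A\"id\'ekon's theorem~\cite{Aid}. Our subject is the hard-wall measure $\rmP_n^+:=\rmP(\,\cdot\mid\Omega_n(m_n))$, under which all leaves of $\bbT_n$ are non-negative.

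After work of Chen and He~\cite{CH} and of Roy~\cite{Roy}, this measure was analyzed in depth by Fels, Hartung and Louidor~\cite{FHL1,FHL2}, whose notation we follow. They showed that the conditioned field climbs to height $m_{n'}+O(1)$ within the first $l_n$ generations. What happens afterwards is recorded by the field $\hat h_n$ on $\bbT_{n'}$, defined as the restriction of $h-m_{n'}$, under $\rmP_n^+$, to the subtree rooted at $x_{l_n}$.

Let $\rmP^{\uparrow u}_{n,v}$ be the law on $\bbT_n$ of $h+v$ given $\min_{\bbL_n}(h+v)\ge-m_n+u$, and let $\rmP^{\uparrow u}_{\infty,v}$ be its local limit as $n\to\infty$. We drop $u$ or $v$ when it equals zero. The asymptotic law found in~\cite{FHL2} is
\begin{equation}\label{e:limit}
\rmP^{+,\delta}:=\int\rmP^{\uparrow}_{\infty,v}\,\nu_\delta(\rmd v),\qquad
\nu_\delta:=\lim_{k\to\infty}\rmP^{\uparrow c_0k}_{\infty,\,-c_02^{k+\delta}}\big(h(x_k)\in\cdot\,\big).
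\end{equation}
It is constructed there for $\delta\in[0,1)$ with $2^\delta$ a dyadic rational. We shall see that it exists for all real $\delta$. Let $h^{+,\delta}$ have law $\rmP^{+,\delta}$.

For random fields on a finite set, let $W^{p,\infty}$ be the infimum over couplings of the $L^p$ norm of their $\ell^\infty$ distance. The main local result of~\cite{FHL2}, Theorem~1.3 there, states that
\[
W^{p,\infty}\big(\hat h_n(A_n),\,h^{+,[n]_2}(A_n)\big)\longrightarrow0
\]
provided that the sets $A_n\subset\bbT_{n'}$ are connected and
\begin{equation}\label{e:old}
\lim_{r\to\infty}\sup_n\sum_{k\ge r}|A_n\cap\bbL_k|\,2^{-k/p}k=0 .
\end{equation}

This leaves two questions. First, \eqref{e:old} forces $|A_n|=O(2^{n'/p}/n')$ and bounds the density of $A_n$ in every generation, so one would like to know the true range of validity. Second, it is left open in \cite[Remark~1.4]{FHL2}, and for the tail of the minimum in \cite[Section~1.2.1]{FHL1}, whether the dependence on $[n]_2$ is real or only produced by the proof. We settle both. We know of no intervening progress on either; related recent work treats the planar field~\cite{FLW} and two-sided constraints on the tree~\cite{Win}.

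\subsection{Results: local statistics}
The first theorem replaces \eqref{e:old} by a necessary and sufficient condition, which involves neither $p$ nor the shape of the sets.

\begin{theorem}\label{t:range}
Fix $p\in[1,\infty)$ and let $A_n\subset\bbT_{n'}$ be arbitrary. The following are equivalent as $n\to\infty$.
\begin{enumerate}
\item $2^{-n'}|A_n|\to0$.
\item $W^{p,\infty}\big(\hat h_n(A_n),\,h^{+,[n]_2}(A_n)\big)\to0$.
\item The total variation distance between $\hat h_n(A_n)$ and $h^{+,[n]_2}(A_n)$ tends to $0$.
\end{enumerate}
\end{theorem}

A ball of radius $r\le2n'$ around a leaf of $\bbT_{n'}$ has order $2^{r/2}$ vertices. We therefore get at once:

\begin{corollary}
Statements (2) and (3) hold for $A_n=\bbT_{n'-r_n}$ if and only if $r_n\to\infty$. They hold for the ball of radius $r_n$ around a leaf of $\bbT_{n'}$ if and only if $2n'-r_n\to\infty$.
\end{corollary}

The radius allowed in \cite[Corollary~1.7]{FHL2} is $n'/p-(1+\epsilon)\log_2n'$.

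\begin{remark}\label{r:full}
The theorem fails on sets of positive density because they see the wall at generation $n'$, which is absent from $\rmP^{+,\delta}$. If $\rmP^{+,[n]_2}$ is replaced by $\int\rmP^\uparrow_{n',v}\,\nu_{[n]_2}(\rmd v)$, then both distances tend to $0$ on the whole of $\bbT_{n'}$. This follows from \eqref{e:mix} and \eqref{e:lip} below.
\end{remark}

\subsection{Results: dependence on $[n]_2$}
The choice of the generation $l_n$ already involves rounding. To decide whether the discreteness of the tree survives in the limit, one should therefore look at quantities which are defined without it. The most basic one is the mean height of a leaf. For $\delta\in\bbR$ set
\begin{equation}\label{e:Theta}
\Theta(\delta):=c_0\big(\delta+2^\delta\big)+\rmE^{+,\delta}h(0).
\end{equation}

\begin{theorem}\label{t:osc}
The function $\Theta$ is continuous, $1$-periodic and \emph{not constant}. As $n\to\infty$ and $u\to\infty$ respectively,
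\begin{align}
\rmE_n^+h(x_n)&=m_n-c_0\log_2n+\Theta([n]_2)+o(1),\label{e:mean}\\
-\frac{\rmd}{\rmd u}\log p_\infty(u)&=u-c_0\log_2\frac{u}{c_0}+\Theta\Big(\log_2\frac u{c_0}\Big)+o(1).\label{e:slope}
\end{align}
In particular, the limit points of $\rmE_n^+h(x_n)-m_n+c_0\log_2n$ fill a non-degenerate interval.
\end{theorem}

An expansion of the form \eqref{e:mean} is given in \cite[Corollary~1.13]{FHL2}, so the main new assertion is non-constancy. For the next statement, recall from \cite[Theorem~1.1]{FHL1} that for some bounded function $\theta$ on $[0,1)$,
\begin{equation}\label{e:theta}
-\log p_n(u)=\tfrac12(u-c_0\log_2u)^2+\theta_{[u]_2}u+o(u)
\end{equation}
as $u\to\infty$, uniformly in $n$ with $u\le2^{\sqrt n}$. Here $[u]_2$ is the fractional part of $\log_2u$. Recall also that the rate of the exponential limit law for $n\min_{\bbL_n}h$ in \cite[Theorem~1.18]{FHL2} is $\kappa_\delta:=-2^{-\delta}\,\rmE^{+,\delta}(\log p_\infty)'(-h(0))$.

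\begin{corollary}\label{c:osc}
\leavevmode
\begin{enumerate}
\item The function $\theta$ in \eqref{e:theta} is not constant.
\item If $\delta\ne\delta'$, there is no $\vartheta\in\bbR^\bbT$ such that $h^{+,\delta}+\vartheta$ has the law of $h^{+,\delta'}$.
\item In contrast, $\kappa_\delta=c_0$ for all $\delta$.
\end{enumerate}
\end{corollary}

Non-constancy is proved by contradiction, and we obtain no lower bound on the amplitude of $\Theta$. We also do not decide whether the constants attached in~\cite{FHL2} to the maximum and to the additive martingales oscillate.

\subsection{Proof overview}
\subsubsection{Local statistics}
As in \cite[Proposition~3.7]{FHL2}, we write the conditioned field as $h+\eta$, building $\eta$ one generation at a time (see also~\cite{Win} and the references there for couplings of this kind). We use quantile couplings and the log-concavity of $p_n$. This gives a pointwise bound on the increments of $\rme^{\alpha\eta}$, for a suitable $\alpha>0$, in terms of the free field. We may then take a maximum over each generation, where \cite{FHL2} takes a sum. The maximum in generation $k$ has mean $O\big((k\wedge(n-k))^{-5/4}\big)$, which is summable thanks to the factor $3/2$ in $m_n$. The same series controls the total variation distance. Suprema over rays of similar sums are studied, for general branching random walks, by A\"id\'ekon, Hu and Shi~\cite{AHS}.

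\subsubsection{Oscillations}
Periodic amplitudes are classical for Galton--Watson processes and hierarchical models~\cite{KM,BB,CG}. There one iterates a function of one variable, and the amplitude can be studied by analytic continuation. We borrow this point of view, but our recursion acts on functions, through a Gaussian convolution.

We invert the convolution by a contour integral. The inverted recursion is a contraction, and it has a non-oscillating solution in the right half-plane and another in the left half-plane. As usual for sectorial solutions with common asymptotics, the two are extremely close on the upper imaginary axis. If $\Theta$ were constant, then $p_\infty$ would equal the first solution. The Phragm\'en--Lindel\"of principle would then force it to equal the second as well. But the second solution vanishes at $-\infty$, while $p_\infty(-\infty)=1$.

\subsubsection*{Paper outline}
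Section~\ref{s:2} states the three known estimates on which the proofs of the theorems rest, and draws some consequences of log-concavity. Theorem~\ref{t:range} is proved in Section~\ref{s:3}. Theorem~\ref{t:osc} and its corollary are proved in Section~\ref{s:4}.

\section{DGFF and branching random walk preliminaries}\label{s:2}
Constants $C,c\in(0,\infty)$ may change from line to line. We write $\cN$ for a standard Gaussian, with density $\phi$ and distribution function $\Phi$. The depth $n$ may be infinite, in which case $n-k=\infty$. Put
\[
a_n:=m_n-m_{n-1}\in(0,c_0],\qquad s_{n,k}:=m_n-m_{n-k},\qquad a_\infty:=c_0,\qquad s_{\infty,k}:=c_0k .
\]
Finally, $w_n:=-\log p_n$ and $w:=w_\infty$.

\subsection{Tail estimates for the minimum}
\begin{lemma}\label{l:in}
\leavevmode
\begin{enumerate}
\item \emph{(\cite{Aid})} The limit $p_\infty$ exists, is continuous, and has $p_\infty(-\infty)=1$, $p_\infty(\infty)=0$.
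\item \emph{(\cite{Aid,BDZ}; see \cite[Lemma~2.5]{FHL2})} For $n\ge1$ and $s\ge0$, $1-p_n(-s)\le C(1+s)\rme^{-c_0s}$.
\item \emph{(\cite{FHL1}; see \cite[Lemma~2.3]{FHL2})} For $n\ge1$ and $u\in\bbR$,
\[
\big|w_n'(u)-(1-2^{-n})^{-1}u^+\big|\le C\log(u\vee\rme).
\]
\end{enumerate}
\end{lemma}

We fix $\alpha:=\frac56c_0$. Since $p_0=1_{(-\infty,0]}$, part (2) gives
\begin{equation}\label{e:tail}
1-p_n(-s)\le C\rme^{-\alpha s},\qquad s\in\bbR,\ 0\le n\le\infty .
\end{equation}

\subsection{Log-concavity and consequences}
Conditioning on the first generation gives, for $1\le n\le\infty$,
\begin{equation}\label{e:rec}
\sqrt{p_n(u)}=\int\phi(u-a_n-t)\,p_{n-1}(t)\,\rmd t .
\end{equation}
So $p_n$ is positive and real-analytic. It is log-concave by induction and Pr\'ekopa's theorem~\cite{Pre}, and so is the limit $p_\infty$. By convexity, $w_n\to w$ and $w_n'\to w'$ locally uniformly, and Lemma~\ref{l:in}(3) extends to $n=\infty$. As $w$ is convex and analytic with $w(-\infty)=0$, it follows that $w'$ is an increasing homeomorphism of $\bbR$ onto $(0,\infty)$.

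On $\bbT_k$, the density of $\rmP^{\uparrow u}_{n,v}$ with respect to the DGFF started from $v$ is
\begin{equation}\label{e:dens}
p_n(u-v)^{-1}\prod_{x\in\bbL_k}p_{n-k}(X(x)),\qquad X(x):=u-s_{n,|x|}-h(x).
\end{equation}
This includes $n=\infty$, by dominated convergence. Hence $X$ is a tree-indexed Markov chain. Given the first $k$ generations, the values at the children of each $x\in\bbL_k$ are drawn independently from $Q_{n-k}(X(x),\cdot)$, where
\[
Q_n(u,\rmd t):=p_n(u)^{-1/2}\,\phi(u-a_n-t)\,p_{n-1}(t)\,\rmd t .
\]
By likelihood ratios, $Q_n(u,\cdot)$ is stochastically increasing in $u$. By Scheff\'e's lemma,
\begin{equation}\label{e:Qconv}
Q_{n_i}(u_i,\cdot)\to Q_\infty(u,\cdot)\ \text{ in total variation, if } n_i\to\infty \text{ and } u_i\to u .
\end{equation}
Along a fixed branch we write $X_k:=X(x_k)$ and, for $k<n$, $\Lambda_k:=w'_{n-k}(X_k)$.

\begin{lemma}\label{l:mart}
Under $\rmP^{\uparrow u}_n$, the process $(2^k\Lambda_k)_{k<n}$ is a martingale, and
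\begin{equation}\label{e:subg}
\rmE^{\uparrow u}_n\exp\big(t(\Lambda_k-2^{-k}w_n'(u))\big)\le\rme^{3t^2},\qquad t\in\bbR .
\end{equation}
Moreover, for every finite $k\le n$,
\begin{equation}\label{e:exact}
\rmE^{\uparrow u}_nh(x_k)=(1-2^{-k})\,w_n'(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\sim Q_n(u,\cdot)$. In \eqref{e:rec} we may put the derivative in $u$ on either factor. This gives
\begin{equation}\label{e:ident}
w_n'(u)=2(u-a_n-\rmE Y),\qquad w_n''(u)=2(1-\Var Y),\qquad w_n'(u)=2\,\rmE w_{n-1}'(Y),
\end{equation}
the last for $n\ge2$. The third identity is the martingale property. By the first, the increment $h(x_{k+1})-h(x_k)=X_k-a_{n-k}-X_{k+1}$ has conditional mean $\Lambda_k/2$, and \eqref{e:exact} follows. By the second, each $w_n'$ is $2$-Lipschitz.

The law $Q_n(u,\cdot)$ has a log-concave density with respect to a Gaussian of unit variance, so it satisfies Gaussian concentration~\cite[Chapter~5]{Led}. Thus the conditional Laplace transform of $\Lambda_j-\Lambda_{j-1}/2$ is at most $\rme^{2t^2}$. Since $\Lambda_k-2^{-k}\Lambda_0=\sum_{j=1}^k2^{j-k}(\Lambda_j-\Lambda_{j-1}/2)$, we get \eqref{e:subg}.
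\end{proof}

Next we couple one step of the conditioned field with a free step. For $0\le j\le\infty$ and $s\in\bbR$, let $F_{j,s}$ be the distribution function with density proportional to $\phi(y)p_j(-s-y)$. Set
\[
D_j(s,\xi):=F_{j,s}^{-1}(\Phi(\xi))-\xi .
\]

\begin{lemma}\label{l:step}
The function $D_j$ is non-negative and non-increasing in $s$, while $s+D_j(s,\xi)$ is non-decreasing in $s$. Uniformly in $j,s,\xi$,
\begin{equation}\label{e:step}
\rme^{\alpha D_j(s,\xi)}-1\le C\big(\rme^{-\alpha s}+\rme^{-\alpha(s+\xi)}\big),\qquad D_j(s,\xi)\le C+s^-+|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
Write $\pi(s):=p_j(-s)$, which is non-decreasing and log-concave. For $s<s'$, the functions $\pi(s+y)$, $\pi(s+y)/\pi(s'+y)$ and $\phi(y-s')/\phi(y-s)$ are non-decreasing in $y$. These three monotone likelihood ratios give the first three claims.

Let $b:=s\wedge(s+\xi)$ and $d:=C_1\rme^{-\alpha b}$. We choose $C_1$ large and then $b_0$ large, so that $d\le1$ for $b\ge b_0$. We claim that $D_j\le d$ for such $b$, that is, $F_{j,s}(\xi+d)\ge\Phi(\xi)$. By \eqref{e:tail}, the normalizing constant $Z:=\rmE\pi(s+\cN)$ lies in $[1-C\rme^{-\alpha s},1]$.

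If $\xi\ge0$, we use that the Gaussian hazard rate exceeds $1/2$ on $[0,\infty)$:
\[
1-F_{j,s}(\xi+d)\le Z^{-1}(1-\Phi(\xi+d))\le Z^{-1}\rme^{-d/2}(1-\Phi(\xi))\le1-\Phi(\xi).
\]
If $\xi<0$, then $\phi(\xi-t)\le\phi(\xi)\rme^{-t^2/2}$ for $t\ge0$, and $\phi(\xi+t)\ge\phi(\xi)/2$ for $t\in[0,1]$. Also $\pi(s+y)\ge1/2$ for $y\ge\xi$. Therefore
\begin{align*}
F_{j,s}(\xi+d)-\Phi(\xi)&\ge\int_\xi^{\xi+d}\phi(y)\pi(s+y)\,\rmd y-\int_{-\infty}^\xi\phi(y)\big(1-\pi(s+y)\big)\rmd y\\
&\ge\phi(\xi)\big(d/4-C\rme^{-\alpha b}\big)\ge0 .
\end{align*}
This proves the claim. For $b<b_0$, monotonicity of $s+D_j$ gives
\[
D_j(s,\xi)\le D_j(s+b_0-b,\xi)+b_0-b\le1+b_0-b .
\]
Both bounds in \eqref{e:step} follow.
\end{proof}

\subsection{Sums of generation maxima}
For $A\subset\bbT_n$, let $\bar A$ consist of the vertices of $A$ and their ancestors. With $h$ the unconditioned field and $\max\emptyset:=0$, set
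\[
\omega_n(x):=\rme^{-\alpha(h(x)+s_{n,|x|})},\qquad \Sigma_{n,K}(A):=\sum_{k\ge K}\ \max_{\bar A\cap\bbL_k}\omega_n .
\]

\begin{lemma}\label{l:sum}
We have $\sup_n\rmE\Sigma_{n,0}(\bbT_n)<\infty$ and $\rmE\Sigma_{\infty,K}(\bbT)\le C(1+K)^{-1/4}$. If $n_i\to\infty$ and $A_i\subset\bbT_{n_i}$ satisfy $2^{-n_i}|A_i|\to0$, then
\[
\lim_{K\to\infty}\limsup_{i\to\infty}\rmE\Sigma_{n_i,K}(A_i)=0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:in}(2), the variables $\exp(-\alpha(\min_{\bbL_k}h+m_k))$ are bounded in $L^{11/10}$. For $0<k<n<\infty$ we have $s_{n,k}-m_k=\frac3{2c_0}\log\frac{k(n-k)}n$, and $s_{\infty,k}-m_k=\frac3{2c_0}\log k$. Since $3\alpha/(2c_0)=5/4$, it follows that for all $0\le k\le n$,
\[
\rmE\max_{\bbL_k}\omega_n\le C\big(1+k\wedge(n-k)\big)^{-5/4}.
\]
This gives the first two claims. In the third, it shows that the generations $K\le k\le n_i-r$ contribute at most $C(K^{-1/4}+r^{-1/4})$.

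It remains to treat $k=n_i-j$ for fixed $j$. The set $B:=\bar A_i\cap\bbL_k$ has at most $|A_i|=o(2^k)$ vertices. By uniform integrability, it suffices to show that $\rmP(\min_Bh\le-m_k+t)\to0$ for each $t$. Let $N_k$ be the number of $x\in\bbL_k$ with $h(x)\le-m_k+t$. By symmetry, for any $M$,
\[
\rmP\big(\min_Bh\le-m_k+t\big)\le\rmP(N_k>M)+M2^{-k}|B| ,
\]
so we only need $(N_k)_k$ to be tight. Given $L$, choose $M$ with $\Phi(L)^M\le1/2$. Looking at the children of the particles counted by $N_k$, we get
\[
\rmP(N_k>M)\le2\,\rmP\Big(\min_{\bbL_{k+1}}h\le-m_k+t-L\Big).
\]
For large $L$ this is small, uniformly in $k$.
\end{proof}

\section{Local statistics}\label{s:3}
\subsection{Asymptotic law at generation $l_n$}
The next proposition recovers the convergence at generation $l_n$ proved in~\cite{FHL2} by a different argument. It also supplies the continuity and the identities that we need.

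\begin{proposition}\label{p:root}
For each $\lambda>0$ there is a law $\rho_\lambda$ on $\bbR$ with the following property. Suppose that $k_i\to\infty$, $n_i-k_i\to\infty$ and $2^{-k_i}u_i\to\lambda$, where $n_i=\infty$ is allowed. Then the law of $X_{k_i}$ under $\rmP^{\uparrow u_i}_{n_i}$ tends to $\rho_\lambda$ in total variation. For all large $i$ and all $t\ge0$,
\begin{equation}\label{e:roottail}
\rmP^{\uparrow u_i}_{n_i}(X_{k_i}>t)\le C\rme^{-ct^2},\qquad \rmP^{\uparrow u_i}_{n_i}(X_{k_i}<-t)\le C\rme^{-ct},
\end{equation}
with $C,c$ depending on $\lambda$. In particular, convergence holds also in every Wasserstein metric $W^p$. The map $\lambda\mapsto\rho_\lambda$ is continuous in all these metrics, and
\begin{equation}\label{e:rho}
\rho_\lambda=\rho_{2\lambda}Q_\infty,\qquad\int w'\,\rmd\rho_\lambda=\lambda .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $i$. By Lemma~\ref{l:in}(3), $2^{-k}w_n'(u)\to\lambda$ and $X_k\le2\Lambda_k+C$. So \eqref{e:subg} gives the first bound in \eqref{e:roottail}.

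For the second, realize the chain as $X_{j+1}=X_j-a_{n-j}-\xi_j-D_{n-j-1}(a_{n-j}-X_j,\xi_j)$ with i.i.d.\ standard Gaussians $\xi_j$. By \eqref{e:step},
\[
X_{j+1}^-\le X_j^-+C+2|\xi_j| .
\]
Let $K\ge1$ and $j:=(k-K)^+$. If $j=0$, then $X_j=u>0$. Otherwise $\Lambda_j$ has mean at least $2^{K-1}\lambda$, whereas $X_j<0$ implies $\Lambda_j\le C$. By \eqref{e:subg}, $X_j<0$ has probability at most $C\rme^{-K}$. Hence so does $X_k^->C'K$, for $C'$ large.

Thus $X_k$ is tight, and we turn to identifying its limit. Fix $K$, let $j:=k-K$, and define $u_K$ by $w'(u_K)=2^K\lambda$. Start a second chain $X'$ from $u_K$ at time $j$, using the same kernels. Couple it monotonically with $X$, so that $X-X'$ keeps its sign, and define $\Lambda'$ from $X'$ as before. By Lemma~\ref{l:mart},
\[
\rmE|\Lambda_k-\Lambda_k'|=2^{-K}\,\rmE\big|\Lambda_j-w'_{n-j}(u_K)\big|\le2^{-K}(C+o(1)).
\]
By \eqref{e:Qconv}, $X_k'$ converges in law to $Q_\infty^K(u_K,\cdot)$. So if $\rho$ is a subsequential weak limit of $X_k$, and $F$ is bounded and $1$-Lipschitz, then
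\[
\Big|\int F\circ w'\,\rmd\rho-\int F\circ w'\,\rmd Q^K_\infty(u_K,\cdot)\Big|\le C2^{-K}.
\]
As $K$ is arbitrary and $w'$ is injective, $\rho$ is determined by $\lambda$. We call it $\rho_\lambda$.

Applying this to $X_{k-1}$, and using \eqref{e:Qconv} for the last step, gives convergence in total variation and $\rho_\lambda=\rho_{2\lambda}Q_\infty$. The second identity in \eqref{e:rho} is the limit of $\rmE\Lambda_k=2^{-k}w_n'(u)$.

Finally, let $\lambda_i\to\lambda$. Choose $k_i\ge i$ so large that the law of $X_{k_i}$ under $\rmP_\infty^{\uparrow2^{k_i}\lambda_i}$ is within $1/i$ of $\rho_{\lambda_i}$ in the given metric. These laws tend to $\rho_\lambda$, which proves continuity.
\end{proof}

In \eqref{e:limit} we have $X_0=c_0k+c_02^{k+\delta}$ and $X_k=-h(x_k)$. Hence $\nu_\delta$ exists for every real $\delta$, and it is the reflection of $\rho_{c_02^\delta}$ about the origin.

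Let $\nu^{(n)}$ be the law of $\hat h_n(0)$. Under $\rmP_n^+=\rmP_n^{\uparrow m_n}$ we have $X_{l_n}=m_{n'}-h(x_{l_n})$ and $2^{-l_n}m_n=c_02^{[n]_2}+o(1)$. So along any subsequence with $[n]_2\to\delta\in[0,1]$,
\begin{equation}\label{e:mix}
\hat h_n\sim\int\rmP^\uparrow_{n',v}\,\nu^{(n)}(\rmd v),\qquad\nu^{(n)}\to\nu_\delta,\qquad\nu_{[n]_2}\to\nu_\delta ,
\end{equation}
where both limits hold in total variation and in every $W^p$. By compactness, it suffices to work along such subsequences.

\subsection{Comparison of finite and infinite volume}
Let $h$ be the unconditioned field. Set $\eta_{n,v}(0):=v$ and, for $x\in\bbT_n$ with parent $y$,
\[
\eta_{n,v}(x):=\eta_{n,v}(y)+D_{n-|x|}\big(h(y)+\eta_{n,v}(y)+s_{n,|x|},\ \xi(x)\big).
\]
By \eqref{e:dens}, the field $h+\eta_{n,v}$ has law $\rmP^\uparrow_{n,v}$. By Lemma~\ref{l:step}, $\eta_{n,v}$ is non-decreasing along branches, and
\begin{equation}\label{e:lip}
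\|\eta_{n,v}-\eta_{n,v'}\|_\infty\le|v-v'| .
\end{equation}
Multiplying the first bound in \eqref{e:step} by $\rme^{\alpha\eta_{n,v}(y)}$ gives
\[
\rme^{\alpha\eta_{n,v}(x)}-\rme^{\alpha\eta_{n,v}(y)}\le C\big(\omega_n(y)+\omega_n(x)\big).
\]
We sum this along a branch and use $\eta_{n,v}\ge v$. For all $x\in A$ with $|x|\ge K$, we obtain
\begin{equation}\label{e:eta}
0\le\eta_{n,v}(x)-\eta_{n,v}([x]_K)\le\alpha^{-1}\log\big(1+C\rme^{-\alpha v}\,\Sigma_{n,K}(A)\big).
\end{equation}
In particular,
\begin{equation}\label{e:sup}
\|\eta_{n,v}-v\|_\infty\le v^-+\alpha^{-1}\log\big(1+C\Sigma_{n,0}(\bbT_n)\big).
\end{equation}
By Lemma~\ref{l:sum}, the last term has exponential tails, uniformly in $n\le\infty$.

\begin{proposition}\label{p:comp}
Let $v\in\bbR$, $n_i\to\infty$, and $A_i\subset\bbT_{n_i}$ with $2^{-n_i}|A_i|\to0$. Then:
\begin{enumerate}
\item $\max_{A_i}|\eta_{n_i,v}-\eta_{\infty,v}|\to0$ in probability.
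\item The total variation distance between the marginals of $\rmP^\uparrow_{n_i,v}$ and $\rmP^\uparrow_{\infty,v}$ on $A_i$ tends to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $j\to\infty$ and $s_j\to s$, then $D_j(s_j,\xi)\to D_\infty(s,\xi)$, because the densities converge to a positive limit. So $\eta_{n_i,v}\to\eta_{\infty,v}$ on $\bbT_K$ for each fixed $K$. Part (1) now follows from \eqref{e:eta} and Lemma~\ref{l:sum}, on letting $i\to\infty$ and then $K\to\infty$.

For part (2), let $n\in\{n_i,\infty\}$ and
\[
B:=\bar A_i\cup\bbT_K,\qquad B_k:=B\cap\bbT_k,\qquad\pi_x:=p_{n-|x|}\big(-v-s_{n,|x|}-h(x)\big).
\]
By \eqref{e:dens}, the density of $\rmP^\uparrow_{n,v}$ on $B_k$, with respect to the law of $h+v$, is $M_k/p_n(-v)$, where
\[
M_k:=\rmE\Big(\prod_{x\in\bbL_k}\pi_x\,\Big|\,h(B_k)\Big)=G_k\prod_{x\in B\cap\bbL_k}\pi_x .
\]
Here $G_k\in[0,1]$ is a function of $h(B_{k-1})$. The process $(M_k)$ is a martingale. Given $h(B_{k-1})$, the factors $\pi_x$ with $x\in B\cap\bbL_k$ are independent.

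For independent $Y_j\in[0,1]$, the Efron--Stein inequality gives
\[
\Var\prod_jY_j\le\sum_j\Var(Y_j)\prod_{l\ne j}\rmE Y_l^2\le\rmE\sum_j(1-Y_j)^2\prod_{l\ne j}Y_l\le\rmE\max_j(1-Y_j).
\]
The last step uses $\sum_j(1-Y_j)\prod_{l\ne j}Y_l\le1$. Applying this conditionally in each generation, and using \eqref{e:tail}, we get
\[
\rmE(M_{n_i}-M_K)^2\le\sum_{k=K+1}^{n_i}\rmE\max_{B\cap\bbL_k}(1-\pi_x)\le C\rme^{-\alpha v}\,\rmE\Sigma_{n,K}(A_i).
\]
By Lemma~\ref{l:sum}, for both choices of $n$ this vanishes as $i\to\infty$ followed by $K\to\infty$. For fixed $K$, the variable $M_K/p_n(-v)$ with $n=n_i$ converges boundedly to the one with $n=\infty$. Hence the difference of the two densities on $A_i$ tends to $0$ in $L^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:range}}
\begin{proof}[Proof that (1) implies (2) and (3)]
Assume that $[n]_2\to\delta$. By \eqref{e:mix} and \eqref{e:lip}, replacing both root laws $\nu^{(n)}$ and $\nu_{[n]_2}$ by $\nu_\delta$ changes either distance by $o(1)$. Statement (3) then follows by integrating Proposition~\ref{p:comp}(2) against $\nu_\delta$.

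For (2), draw $v\sim\nu_\delta$ independently of $h$, and use the coupling $(h+\eta_{n',v},\,h+\eta_{\infty,v})$. The $\ell^\infty$ distance on $A_n$ tends to $0$ in probability, by Proposition~\ref{p:comp}(1). By \eqref{e:sup} it is bounded in $L^{2p}$, so it tends to $0$ in $L^p$.
\end{proof}

\begin{proof}[Proof that each of (2) and (3) implies (1)]
Suppose that (1) fails. Passing to a subsequence, we may assume that $[n]_2\to\delta$, and that there are $j\ge0$ and $\epsilon>0$ such that $B_n:=A_n\cap\bbL_k$, with $k:=n'-j$, has at least $\epsilon2^k$ vertices. For $L\ge1$ consider the event
\[
E_L:=\Big\{\min_{B_n}h\le-m_{n'}-L\Big\}.
\]
We show that its probability has Gaussian decay in $L$ under one law and slower decay under the other.

On $E_L\cap\Omega_{n'}(0)$, the branch from the lowest vertex of $B_n$ to a given leaf below it must rise by $L$ in $j$ steps. For the free field, this has conditional probability at most $\rme^{-L^2/(2j+2)}$. By Lemma~\ref{l:in}(3), $p_{n'}(b)\ge c\rme^{-2b^2}$ for $b\ge0$. By \eqref{e:roottail}, $\nu^{(n)}$ gives mass at most $C\rme^{-cb^2}$ to $(-\infty,-b)$. Splitting the integral in \eqref{e:mix} at $v=-b$, with $b:=L/\sqrt{8j+8}$, we find $c_1>0$ such that
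\begin{equation}\label{e:up}
\limsup_n\rmP(\hat h_n\in E_L)\le C\rme^{-cb^2}+C\rme^{2b^2-L^2/(2j+2)}\le C\rme^{-c_1L^2}.
\end{equation}

Now realize $h^{+,[n]_2}$ as $h+\eta$, where $\eta:=\eta_{\infty,v}$ and $v\sim\nu_{[n]_2}$ is independent of $h$. Fix an integer $J>1/c_1$. By \eqref{e:sup} and tightness of the centered minimum, there is $t$ such that for all large $n$,
\[
\rmP\Big(\min_{\bbL_{k-J}}(h+\eta)\le-m_{n'}+t\Big)\ge\tfrac12 .
\]
Follow a given branch for $J$ steps from the minimizing vertex. Independently of the past, $h$ drops along it by at least $L+t+2$ with probability $\Phi(-(L+t+2)/\sqrt J)\ge c\rme^{-L^2/J}$. By \eqref{e:eta} and Lemma~\ref{l:sum}, with probability tending to $1$ the field $\eta$ grows by at most $1$ along every branch after generation $k-J$. By symmetry, the minimizer of $h+\eta$ over $\bbL_k$ is uniform and independent of the minimal value. Therefore
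\begin{equation}\label{e:low}
\liminf_n\rmP^{+,[n]_2}(E_{L+1})\ge c\,\epsilon\,\rme^{-L^2/J},
\end{equation}
where $c$ does not depend on $L$.

Fix $L$ so large that the right-hand side of \eqref{e:low} exceeds that of \eqref{e:up}. The function $1\wedge(-m_{n'}-L-\min_{B_n}h)^+$ lies between the indicators of $E_{L+1}$ and $E_L$, so its means under the two laws stay apart. It is bounded and $1$-Lipschitz in $\ell^\infty$. Hence both (2) and (3) fail.
\end{proof}

\section{Dependence on $[n]_2$}\label{s:4}
\subsection{The periodic term}
\begin{lemma}\label{l:per}
The function $\Theta$ is continuous and $1$-periodic, and \eqref{e:mean} and \eqref{e:slope} hold.
\end{lemma}

\begin{proof}
With $\lambda=c_02^\delta$ we have $\Theta(\delta)=c_0\delta+\lambda-\int t\,\rho_\lambda(\rmd t)$. This is continuous by Proposition~\ref{p:root}. By \eqref{e:rho} and the first identity in \eqref{e:ident},
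\[
\int t\,\rho_\lambda(\rmd t)=\int t\,\rho_{2\lambda}(\rmd t)-c_0-\lambda ,
\]
which is periodicity.

Rewrite \eqref{e:exact} as $w_n'(u)=u-s_{n,k}+2^{-k}w_n'(u)-\rmE^{\uparrow u}_nX_k$. For $u=m_n$ and $k=l_n$, Proposition~\ref{p:root} gives
\[
w_n'(m_n)=m_{n'}-c_0[n]_2+\Theta([n]_2)+o(1).
\]
Since $m_{n'}=m_n-c_0l_n+o(1)$, identity \eqref{e:exact} with $k=n$ yields \eqref{e:mean}. Taking instead $n=\infty$ and $u=c_02^{k+\delta}$ with $\delta\in[0,1)$ yields \eqref{e:slope}.
\end{proof}

Set $\beta:=c_0/\log2$. In view of \eqref{e:slope}, non-constancy of $\Theta$ is the following statement. Its proof occupies the next three subsections.

\begin{proposition}\label{p:non}
There is no $a_*\in\bbR$ such that
\begin{equation}\label{e:hyp}
w'(u)=u-\beta\log u-a_*+o(1)\qquad\text{as }u\to\infty .
\end{equation}
\end{proposition}

\subsection{Inverting the recursion}
Define the entire function
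\[
f(z):=\int\phi(z-c_0-t)\,p_\infty(t)\,\rmd t .
\]
By \eqref{e:rec}, $f^2$ is an entire extension of $p_\infty$, which we still call $p_\infty$.

\begin{lemma}\label{l:entire}
For real $x,y$ we have $|f(x+iy)|\le\rme^{y^2/4}f(x)$. For all complex $u$,
\begin{equation}\label{e:inv}
p_\infty(u)=\frac1{i\sqrt{2\pi}}\int_{i\bbR}\rme^{(z-u-c_0)^2/2}f(z)\,\rmd z .
\end{equation}
Moreover, $p_\infty(x+iy)\to1$ as $x\to-\infty$, uniformly for bounded $y$.
\end{lemma}

\begin{proof}
Since $|\phi(x+iy)|=\rme^{y^2/2}\phi(x)$, the bound $|f(x+iy)|\le\rme^{by^2/2}f(x)$ holds with $b=1$. Suppose that it holds for some $b$. Moving the line of integration in the definition of $f$ to $\bbR+iy'$ gives
\[
|f(x+iy)|\le\rme^{(y-y')^2/2+by'^2}f(x).
\]
Optimizing in $y'$ replaces $b$ by $2b/(1+2b)$. The iterates of this map decrease to $1/2$.

For real $u$ and $0<\sigma<1$, Fubini's theorem and a Gaussian integral give
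\[
\rmE f(u+c_0+i\sigma\cN)=\rmE p_\infty\big(u+\sqrt{1-\sigma^2}\,\cN\big).
\]
Let $\sigma\uparrow1$, using the first claim for domination. This is \eqref{e:inv} with the integral taken over $u+c_0+i\bbR$. The line may be moved to $i\bbR$, and then both sides are entire in $u$.

The last claim follows from $f(x+iy)=\int\phi(t+iy)\,p_\infty(x-c_0-t)\,\rmd t$ and $p_\infty(-\infty)=1$.
\end{proof}

We shall twice use the following standard form of the Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{l:PL}
Let $F$ be continuous on a closed sector of angle $\pi/2$ with arbitrary vertex, holomorphic in its interior, and $O(\rme^{C|\lambda|^2})$. Suppose that $F$ is $O(\rme^{C|\lambda|})$ on one edge and $O(\rme^{-c|\lambda|^2})$ on the other. Then $F\equiv0$.
\end{lemma}

\begin{proof}
We may take the sector to be the first quadrant. After multiplying by $\exp(-C'\rme^{-i\pi/4}\lambda)$, we may assume that $F$ is bounded on both edges. Then $\tilde F(\zeta):=F(\sqrt\zeta)$ has exponential type in the upper half-plane and is bounded on $\bbR$. So $\rme^{iC''\zeta}\tilde F(\zeta)$ is bounded in the half-plane for some $C''$. Unless it vanishes identically, this implies $\int_\bbR\log|\tilde F(\zeta)|\,(1+\zeta^2)^{-1}\rmd\zeta>-\infty$; see \cite[Chapter~III]{Koo} for both facts. But $\log|\tilde F(\zeta)|\le C-c|\zeta|$ on a half-line.
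\end{proof}

\subsection{Solutions in two half-planes}
Fix $a_*\in\bbR$ and a large $R$. Consider the closed domains
\[
H_\pm:=\{\lambda:\pm\Re\lambda\ge0\}\setminus\{\lambda:|\Re\lambda|<R,\ |\Im\lambda|<2R\}.
\]
Let $\Gamma_\pm$ be their boundaries, oriented from $-i\infty$ to $i\infty$. We take $\arg\lambda\in[-\frac\pi2,\frac\pi2]$ on $H_+$ and $\arg\lambda\in[\frac\pi2,\frac{3\pi}2]$ on $H_-$. The two branches of the logarithm thus agree on $i[2R,\infty)$. On each domain define
\[
z(\lambda):=\lambda+\beta\log\lambda+a_*,\qquad V(\lambda):=\tfrac12\lambda^2+\beta\lambda,
\]
\[
\Psi(\lambda,\mu):=\tfrac12\big(z(\mu)-z(\lambda)-c_0\big)^2-\tfrac12V(\mu)+V(\lambda).
\]
Call $S$ \emph{admissible} on $H_\pm$ if it is continuous there, holomorphic in the interior, and $O(\rme^{C|\lambda|})$. For such $S$ let
\[
\cK_\pm S(\lambda):=\int_{\Gamma_\pm}k(\lambda,\mu)S(\mu)\,\frac{\rmd\mu}i,\qquad k(\lambda,\mu):=\frac{\rme^{\Psi(\lambda,\mu)}z'(\mu)}{2\sqrt\pi}.
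\]
The substitution $f(z(\lambda))=\sqrt2\,\rme^{-V(\lambda)/2}S(\lambda)$ will turn \eqref{e:inv} into $S^2=\cK_+S$. We write $\gamma(t):=\rme^{-t^2/5}/\sqrt{5\pi}$, which is a probability density.

\begin{lemma}\label{l:kernel}
The following hold if $R$ is large enough.
\begin{enumerate}
\item For $\lambda,\mu\in H_\pm$ and $\zeta:=\mu-2\lambda$, we have $|\Psi(\lambda,\mu)-\zeta^2/4|\le|\zeta|^2/20$. If $\zeta=it$ with $t$ real, then $|k(\lambda,\mu)|\le\frac65\gamma(t)$.
\item There are admissible $S_\pm$ on $H_\pm$ with $S_\pm^2=\cK_\pm S_\pm$, $|S_\pm-1|\le\frac14$, and $S_\pm(\lambda)\to1$ as $|\lambda|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=\log\mu-\log\lambda-\log2$. Since $\beta\log2=c_0$, we have $z(\mu)-z(\lambda)-c_0=\lambda+\zeta+\beta\ell$. Expanding the square,
\[
\Psi(\lambda,\mu)=\tfrac14\zeta^2+\beta\big((\lambda+\zeta)\ell-\tfrac12\zeta\big)+\tfrac12\beta^2\ell^2 .
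\]
If $|\zeta|\le|\lambda|$, then $\ell=\zeta/(2\lambda)+O(|\zeta/\lambda|^2)$. Otherwise $1\le|\mu|\le3|\zeta|$, and so $\ell=O(\log|\zeta|)$. In both cases
\begin{equation}\label{e:Psi}
\big|\Psi(\lambda,\mu)-\tfrac14\zeta^2\big|\le C\,\frac{\log|\lambda|}{|\lambda|}\,|\zeta|^2,
\end{equation}
with $C$ independent of $R$. Also $|\lambda|\ge R$ and $|z'(\mu)-1|\le\beta/R$. As $\sqrt5/2<1.12$, part (1) follows, even with $1.15$ in place of $6/5$. In particular $\cK_\pm S$ is well defined, continuous, and holomorphic in the interior.

By Cauchy's theorem, we may replace $\Gamma_\pm$ by the vertical line through $2\lambda$, with a detour along $\Gamma_\pm$ if this line meets the removed rectangle. A detour occurs only if $|\Re\lambda|<R/2$, and then $|\Im\lambda|\ge2R$. On the detour, and on the segment it replaces, we have $|\Re\zeta|\le R$ and $|\Im\zeta|\ge|\Im\lambda|$. Hence $\Re\zeta^2\le-\frac35|\zeta|^2$ and $|\zeta|\ge|\lambda|/2$ there. So the detour contributes $O(|\lambda|\rme^{-c|\lambda|^2})\|S\|_\infty$.

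On the straight part, compare $k(\lambda,2\lambda+it)$ with the probability density $\rme^{-t^2/4}/(2\sqrt\pi)$, using \eqref{e:Psi} and dominated convergence. For large $R$ we obtain
\[
\|\cK_\pm S\|_\infty\le\tfrac65\|S\|_\infty,\qquad\|\cK_\pm1-1\|_\infty\le\tfrac1{100}.
\]
We also see that $\cK_\pm S\to1$ at infinity whenever $S\to1$ at infinity.

Consider the admissible $S$ with $\|S-1\|_\infty\le\frac14$ which tend to $1$ at infinity. They form a complete space in the uniform norm. For such $S$ we have $\|\cK_\pm S-1\|_\infty\le0.31$, so the principal square root $\sqrt{\cK_\pm S}$ lies in the same space. Since $|\sqrt A-\sqrt B|=|A-B|/|\sqrt A+\sqrt B|$, the map $S\mapsto\sqrt{\cK_\pm S}$ has Lipschitz constant at most $\frac65\cdot\frac23<1$. Its fixed point is $S_\pm$.
\end{proof}

From now on $R$ is fixed, and constants may depend on it.

\begin{lemma}\label{l:stokes}
For $t\ge2R$ we have $|S_+(it)-S_-(it)|\le C\rme^{-3t^2/5}$.
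\end{lemma}

\begin{proof}
Let $\Delta(t)$ be the left-hand side. We have $S_+^2-S_-^2=\cK_+S_+-\cK_-S_-$ and $|S_++S_-|\ge\frac32$ at the point $it$. The contours $\Gamma_\pm$ share the half-line $i[2R,\infty)$, where the two kernels coincide. On the rest of either contour, $|\Re\zeta|\le R$ and $|\Im\zeta|\ge2t-2R$. By Lemma~\ref{l:kernel}(1), these parts contribute $O(\rme^{-(2t-2R)^2/5})$. Thus, with $g(t):=\rme^{-3t^2/5}$,
\[
\Delta(t)\le\frac45\int_{2R}^\infty\gamma(s-2t)\Delta(s)\,\rmd s+Cg(t).
\]
A Gaussian integral gives $\int_\bbR\gamma(s-2t)g(s)\,\rmd s=\frac12g(t)$. Iterating $j$ times,
\[
\Delta\le\big(\tfrac45\big)^j\|\Delta\|_\infty+Cg\sum_{l\ge0}\big(\tfrac25\big)^l .
\]
Now let $j\to\infty$.
\end{proof}

\subsection{Consequences of a constant amplitude}
In this subsection we assume \eqref{e:hyp} and use the same $a_*$ in the definition of $z$. For $\Re\lambda\ge0$, $\lambda\ne0$, set
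\[
S(\lambda):=2^{-1/2}\,\rme^{V(\lambda)/2}f(z(\lambda)).
\]

\begin{lemma}\label{l:S}
We have $S(\lambda)\to1$ as $\lambda\to+\infty$ along $\bbR$. On $H_+$,
\begin{equation}\label{e:Sbound}
|S(\lambda)|\le C\exp\big(C(\Im\lambda)^2/|\lambda|\big)\qquad\text{and}\qquad S^2=\cK_+S .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$ let $d(\lambda):=w(z(\lambda))-V(\lambda)+\log2$, so that $S=\rme^{-d/2}$. By \eqref{e:hyp}, as $\lambda\to\infty$,
\[
w'(z(\lambda)+t)=\lambda+t+o(1),
\]
locally uniformly in $t$. Since $V'(\lambda)=\lambda z'(\lambda)$, this gives $d'(\lambda)\to0$, and so $d(\lambda)=o(\lambda)$.

Next, $z(2\lambda)-c_0=z(\lambda)+\lambda$, and hence
\[
f(z(2\lambda))=\rme^{-\lambda^2/2-w(z(\lambda))}\int\phi(t)\exp\Big(-\big[w(z(\lambda)+t)-w(z(\lambda))-\lambda t\big]\Big)\rmd t .
\]
The bracket tends to $t^2/2$. By convexity it is at least $-|t|$ for large $\lambda$. So the integral tends to $1/\sqrt2$. As $V(2\lambda)=\lambda^2+2V(\lambda)$, taking logarithms gives $d(2\lambda)=2d(\lambda)+o(1)$. Iterating this, and using $2^{-j}d(2^j\lambda)\to0$ as $j\to\infty$, we get $d(\lambda)\to0$. This is the first claim.

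Now let $\lambda=\sigma+it=|\lambda|\rme^{i\psi}\in H_+$. We have $f(\Re z(\lambda))\le C\rme^{-V(\sigma)/2}$. For $\sigma\le1$ this is trivial. For $\sigma\ge1$ it follows from the first claim, because $f$ is decreasing on $\bbR$ and $\Re z(\lambda)\ge z(\sigma)$. Also $\Re V(\lambda)=V(\sigma)-t^2/2$ and $\Im z(\lambda)=t+\beta\psi$. So Lemma~\ref{l:entire} gives
\[
|S(\lambda)|\le C\exp\Big(\tfrac14(t+\beta\psi)^2-\tfrac14t^2\Big)\le C\rme^{\beta t\psi/2}.
\]
Since $|\psi|\le\frac\pi2|t|/|\lambda|$, this is the bound in \eqref{e:Sbound}.

Finally, $\Re z=O(\log|\Im z|)$ at infinity on the curve $z(\Gamma_+)$. By Lemma~\ref{l:entire} we may therefore move the contour in \eqref{e:inv} to this curve. Substituting $u=z(\lambda)$ and $z=z(\mu)$ gives $S^2=\cK_+S$.
\end{proof}

\begin{lemma}\label{l:unique}
We have $S=S_+$ on $H_+$.
\end{lemma}

\begin{proof}
Let $U:=S-S_+$. It satisfies the bound in \eqref{e:Sbound}, tends to $0$ along the real axis, and solves $(S+S_+)U=\cK_+U$. For large real $x$ we have $|S(x)+S_+(x)|\ge\frac95$, and the contour may be moved to $2x+i\bbR$. Hence
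\begin{equation}\label{e:avg}
|U(x)|\le\frac23\int\gamma(t)\,|U(2x+it)|\,\rmd t .
\end{equation}
We shall deduce that $U$ has Gaussian decay on the real axis. Let
\[
\cL(x):=-\log\sup_{x'\ge x}|U(x')| ,
\]
which is non-decreasing and tends to $\infty$.

Take $0<r\le x/4$ and a finite $L$ with $0\le L\le\cL(7x/4)$. On the disc of radius $r$ around $2x$ we have $\log|U|\le C_1(1+r^2/x)$. On its real diameter, $\log|U|\le-L$. In either half-disc, the harmonic measure of the arc seen from $2x+it$ is $\frac4\pi\arctan(|t|/r)\le2|t|/r$. As $\log|U|$ is subharmonic, for $|t|\le r$ we get
\[
|U(2x+it)|\le\rme^{-L+s|t|},\qquad s:=\frac2r\Big(C_1+C_1\frac{r^2}x+L\Big).
\]
For $|t|>r$ we use $|U(2x+it)|\le C\rme^{C|t|}$. Then \eqref{e:avg} becomes
\begin{equation}\label{e:boot}
|U(x)|\le\tfrac23\,\rme^{-L}G(s)+C\rme^{-r^2/10},\qquad G(s):=\int\gamma(t)\rme^{s|t|}\rmd t .
\end{equation}
Note that $G(s)\to1$ as $s\to0$, and that $G(s)\le2\rme^{5s^2/4}$. We apply \eqref{e:boot} twice, with a small fixed $\tau>0$ and all sufficiently large $x$.

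First take $r=\tau x$ and $L=\cL(x)\wedge\tau^2x$. Then $s\le C\tau$, so $G(s)\le1.1$ and $|U(x)|\le\frac34\rme^{-L}$. As $L$ is non-decreasing in $x$, this gives
\[
\cL(x)\ge\log\tfrac43+\big(\cL(x)\wedge\tau^2x\big),
\]
which forces $\cL(x)\ge\tau^2x$.

Next take $r=x/4$ and $L=\cL(7x/4)\wedge\tau^2x^2$, so that $L\ge\tau^2x$. Now $s\le C+8L/x$, and so
\[
G(s)\le C\rme^{160L^2/x^2}\le C\rme^{160\tau^2L}.
\]
If $160\tau^2\le1/20$, then \eqref{e:boot} gives $|U(x)|\le\rme^{-0.9L}$. Hence
\[
\cL(x)\ge0.9\,\big(\cL(7x/4)\wedge\tau^2x^2\big).
\]
We iterate this inequality. Since $0.9\cdot\frac74>1$, the first step shows that $0.9^j\cL((7/4)^jx)\to\infty$ as $j\to\infty$. We conclude that $\cL(x)\ge0.9\,\tau^2x^2$.

Lemma~\ref{l:PL} now applies to $U$ on the quadrant $\{\Re\lambda\ge R,\ \Im\lambda\ge0\}$. So $U$ vanishes there, and hence on $H_+$.
\end{proof}

\subsection{Proof of main results}
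\begin{proof}[Proof of Proposition~\ref{p:non}]
Assume \eqref{e:hyp}. On the quadrant $\{\Re\lambda\le0,\ \Im\lambda\ge2R\}\subset H_-$, consider
\[
F(\lambda):=p_\infty(z(\lambda))-2\rme^{-V(\lambda)}S_-(\lambda)^2 .
\]
By Lemma~\ref{l:entire}, $F$ is $O(\rme^{C|\lambda|^2})$.

On the vertical edge, Lemma~\ref{l:unique} gives $p_\infty(z(it))=2\rme^{-V(it)}S_+(it)^2$. Since $|\rme^{-V(it)}|=\rme^{t^2/2}$, Lemma~\ref{l:stokes} yields
\[
|F(it)|\le C\rme^{t^2/2-3t^2/5}=C\rme^{-t^2/10}.
\]
Along the horizontal edge, $\Re V(\lambda)\to\infty$ and $\Re z(\lambda)\to-\infty$, while $\Im z(\lambda)$ stays bounded. So $F\to1$ there, by Lemma~\ref{l:entire}. In particular $F$ is bounded on that edge, and Lemma~\ref{l:PL} gives $F\equiv0$. This contradicts $F\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:osc}]
If $\Theta$ were constant, then \eqref{e:slope} would have the form \eqref{e:hyp}, which Proposition~\ref{p:non} excludes. The other claims are Lemma~\ref{l:per}, together with the fact that every point of $[0,1]$ is a limit point of $[n]_2$.
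\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:osc}]
For (1), let $T(u):=u^{-1}\int_0^u\Theta(\log_2(t/c_0))\,\rmd t$, so that $T(2u)=T(u)$. Integrating \eqref{e:slope} gives, for some constant $b$,
\[
w(u)=\tfrac12u^2-c_0u\log_2u+(b+T(u))\,u+o(u).
\]
Comparing with the limit $n\to\infty$ of \eqref{e:theta}, we get $\theta_{[u]_2}=b+T(u)$. If $\theta$ were constant, then so would be $T$, and hence also $(uT(u))'=\Theta(\log_2(u/c_0))$.

Part (3) is the second identity in \eqref{e:rho}, which reads
\begin{equation}\label{e:force}
\int w'(-v)\,\nu_\delta(\rmd v)=c_02^\delta .
\end{equation}

For (2), suppose that $h^{+,\delta}+\vartheta$ has the law of $h^{+,\delta'}$. Under both $\rmP^{+,\delta}$ and $\rmP^{+,\delta'}$, the density of $h(x_1)$ given $h(0)=v$ is proportional to $\phi(y-v)p_\infty(-c_0-y)$. Comparing it with its translate shows that
\[
y\mapsto w(\vartheta(x_1)-c_0-y)-w(-c_0-y)
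\]
is affine with slope $\vartheta(x_1)-\vartheta(0)$. It tends to $0$ as $y\to\infty$, so it vanishes identically. As $w$ is strictly increasing, $\vartheta(0)=\vartheta(x_1)=0$. Thus $\nu_\delta=\nu_{\delta'}$, and \eqref{e:force} gives $\delta=\delta'$.
\end{proof}

\end{document}
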